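\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{{\cal R}}
\title{\bf Nonlinear stability of the accelerating universe in $f(\R)$ brane gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the accelerated expansion of a vacuum brane in 5-dimensional $f(\R)$ gravity is stable to the future under all small perturbations of the bulk and the brane. No symmetry is assumed. The result holds when $f$ is asymptotic to a multiple of $|\R|^m$ with $m<-1/2$ or $m>3/2$, $m\neq5/2$, and the tension scales at most like the square root of the scalar potential. For a positive potential the tension may have any size and sign, and for a negative one it must be supercritical. The deceleration parameter tends to $-(2m+1)(2m-3)/[2(m-1)(2m-1)]$, independently of the tension.
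\end{abstract}

\section{Introduction}

In brane world models \cite{RS} the equations induced on the brane do not close, because the brane emits waves into the bulk and receives waves from it. An expansion law can therefore be called a prediction of such a model only if it survives the evolution of the bulk.

Atazadeh, Farhoudi and Sepangi \cite{AFS} proposed that a bulk Lagrangian $f_0\R^m$ accelerates an empty brane. They inserted a power law into the equations restricted to a homogeneous and isotropic brane, and reported acceleration for $m\le-2.42$. The bulk was not constructed and perturbations were not considered. Later work on $f(\R)$ branes has dealt with the junction conditions and with homogeneous cosmologies \cite{fR}.

More is known about the equivalent model of a bulk scalar with an exponential potential. Exact power-law branes were found in \cite{CR,KT}, and their linear perturbations were solved in \cite{KT,KoT}. Mukohyama and Coley \cite{MC} studied the stability of a two-brane version under homogeneous perturbations. Lidsey and Seery \cite{LS} proved a no-hair theorem for homogeneous branes in a separable bulk. They also used a gradient expansion to give evidence that the power law is an attractor beyond that class. Without a brane, the nonlinear stability of power-law inflation is due to Heinzle and Rendall for special exponents and to Ringstr\"om in general \cite{Ring}. With a timelike boundary, Fournodavlos and Smulevici \cite{FS} proved local well-posedness in vacuum for an umbilic boundary, and Su \cite{Su} has studied global existence for a totally geodesic one.

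Here we prove the attractor property for the full nonlinear equations, for small perturbations with no symmetry or separability. The theorem covers the Lagrangian and tension of \cite{AFS} on a larger range of $m$, and corrects the expansion law found there. It also covers the inflating brane of \cite{KT}, and Lagrangians such as $\R-f_1/\R$ with an arbitrary constant tension. The background solution is known. What is new is its nonlinear stability.

The proof uses a conformal frame in which the background is flat and the brane is totally geodesic. The curvature of this frame obeys Maxwell-type equations with a perfectly conducting wall, and its decay reduces to a two-dimensional estimate. Conformal methods and the evolution of frame, connection and curvature go back to Friedrich and to Friedrich and Nagy \cite{Fr}. A scalar field serves as conformal factor and time in \cite{BO}. The gain from commuting with many derivatives is a form of the red-shift argument \cite{War}.

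Section 2 introduces the conformal frame. Section 3 gives the evolution equations and the two-dimensional estimate. The theorem is stated, proved and applied in section 4, and section 5 contains our conclusions.

\section{Scalar-tensor equations and the scaling solution}

Let $g_J$ be the physical (Jordan) metric and $\R$ its scalar curvature, with $f'>0$ and $f''\ne0$. Let $\lambda(\phi)$ be the tension in that frame. As in \cite{AFS}, where $\phi$ is called $\bar\Phi$, put
\begin{equation}
\phi=\tfrac23\ln f',\qquad \tilde g=e^{\phi}g_J,\qquad
W(\phi)=\frac{\R f'-f}{3f'^{5/3}},\qquad k(\phi)=\frac{\kappa_5^2}{6}\lambda e^{-2\phi}.
\end{equation}
We assume ${\bf Z}_2$ symmetry and keep one side of the brane, which becomes a timelike boundary. Normals point into the bulk. Capital indices run over $0,\dots,4$, Greek indices are tangent to the brane, and $i,j=1,2,3$. The Einstein-frame field equations and junction conditions are
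\begin{align}
\tilde R_{AB}&=3\partial_A\phi\,\partial_B\phi+W\tilde g_{AB},& \tilde\Box\phi&=\tfrac12W',\label{bulk}\\
\tilde K_{\mu\nu}&=-k\,\tilde g_{\mu\nu},& \tilde n(\phi)&=k'.\label{junc}
\end{align}
The contracted Codazzi equation gives $\tilde R_{\mu\tilde n}=3k'\partial_\mu\phi$. The second junction condition is therefore forced by the first wherever $\phi$ varies along the brane. In \cite{AFS} the tension $k=\frac16\lambda_ce^{\alpha\phi/2}$ is combined with $\tilde n(\phi)=-2k$, which belongs to constant $\lambda$. For $\lambda_c\ne0$ these agree only if $\alpha=-4$. We use (\ref{junc}) and treat both kinds of tension.

For $f=f_0|\R|^m$ one has $W\propto e^{\alpha\phi}$, where
\begin{equation}
\alpha=\frac{5-2m}{2(m-1)}.
\end{equation}
We assume $0<|\alpha|<2$, that is, $m<-1/2$ or $m>3/2$ with $m\ne5/2$. Then $W$ has the sign of $\R$. Define
\begin{equation}
d=\frac{12}{4-\alpha^2}>3,\qquad T=e^{6\phi/(\alpha d)},\qquad g=T^{2d/3}\tilde g,
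\end{equation}
and write $W=w(T)e^{\alpha\phi}$ and $k=\ell(T)e^{\alpha\phi/2}$. Late times will correspond to $T\to0$. Our assumption on the theory is that, for some $0<\delta<1$ and all $n\ge0$,
\begin{equation}\label{H1}
(T\partial_T)^n(w-w_0)=O(T^\delta),\qquad (T\partial_T)^n(\ell-\ell_0)=O(T^\delta)\qquad(T\to0),
\end{equation}
with constants satisfying
\begin{equation}\label{H2}
w_0>0\qquad\mbox{or}\qquad \ell_0>\sqrt{\frac{d\,|w_0|}{3(d+1)}}\,.
\end{equation}

To transform the equations, write $\tilde g=e^{2\omega}g$ with $\omega=-\frac d3\ln T=-2\phi/\alpha$, and use
\[
\tilde R_{AB}=R_{AB}-3\nabla_A\nabla_B\omega+3\nabla_A\omega\nabla_B\omega-(\tilde\Box\omega)\,\tilde g_{AB},
\qquad e^{2\omega}\tilde\Box\omega=\Box\omega+3(\nabla\omega)^2 .
\]
With $\chi=3Tw'/[2(d-3)]$ and $\sigma=3\ell'/(d-3)$, equations (\ref{bulk}) and (\ref{junc}) become
\begin{gather}
R_{AB}=-\frac dT\nabla_A\nabla_BT-\frac{\chi}{T^2}\,g_{AB},\label{E1}\\
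T\Box T-(d+1)(\nabla T)^2=\frac3d\,(w+\chi),\label{E2}\\
K_{\mu\nu}=\sigma g_{\mu\nu},\qquad n(T)=\frac3d\,(\ell+T\sigma).\label{E3}
\end{gather}
By (\ref{H2}) we can choose the unit of length so that $9\ell_0^2/d^2+3w_0/[d(d+1)]=1$. Then $c=3\ell_0/d>-1$, and $c<1$ exactly when $w_0>0$. For $w=w_0$ and $\ell=\ell_0$ the equations are solved by
\begin{equation}\label{bg}
g=\eta=-d\theta^2+d{\bf x}^2+dy^2,\qquad T=\theta+cy,\qquad y\ge0,
\end{equation}
where $\theta$ decreases to zero towards the future. This is the power-law brane of \cite{CR,KT,KoT}. The physical metric is
\begin{equation}\label{zeta}
g_J=T^{-2\zeta}g,\qquad \zeta=\frac{4+\alpha}{4-\alpha^2}=\frac{2(m-1)(2m-1)}{(2m+1)(2m-3)}>0 .
\end{equation}

The rescaling $(g,T)\to(\theta_0^{-2}g,T/\theta_0)$ only replaces $w(T),\ell(T)$ by $w(\theta_0T),\ell(\theta_0T)$. We use it to move the initial time $\theta_0$ to $1$. Given $\epsilon>0$ and $N$, assumption (\ref{H1}) then yields
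\begin{equation}\label{small}
|(T\partial_T)^n(w-w_0)|+|(T\partial_T)^n(\ell-\ell_0)|\le\epsilon T^\delta
\qquad(n\le N+3,\ \ T\le2+2|c|)
\end{equation}
for every sufficiently late initial time. For exact exponentials every initial time is allowed.

\section{Evolution equations for the bulk and the brane}

Fix $1<\xi\le2$ with $1+\xi c>0$, and let $L\ge0$. We work on
\begin{equation}
{\cal D}=\{0<\theta\le1,\ \ 0\le y\le\xi\theta,\ \ |{\bf x}|\le L+\xi\theta\},
\end{equation}
with slices $\Sigma_\theta$. For perturbed solutions we define $\theta$ by $T=\theta+cy$, so $T$ and $\theta$ are comparable on ${\cal D}$. If $g$ is close to $\eta$, the sides of ${\cal D}$ other than the brane are spacelike future boundaries. Thus ${\cal D}$ contains the whole causal past of its part of the brane, back to $\Sigma_1$, and no assumption on the distant bulk is needed.

By {\it data} on a slice we mean smooth fields that satisfy the field equations and junction conditions to infinite order on it. This expresses the constraints and the compatibility conditions at the corner.

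\begin{lemma}\label{local}
Data on a spacelike slice $\Sigma_\theta$ have a smooth development for a short time in their domain of dependence. It agrees with the data to infinite order on the slice and is unique up to isometry.
\end{lemma}

\noindent{\it Proof.} We adapt the vacuum argument of \cite{FS}. We use the following standard result \cite{SW}. Consider a system $g^{AB}(z,u)\partial_A\partial_Bu=Q(z,u,\partial u)$ with a timelike boundary $y=0$ on which $g^{\mu y}=0$, and a homogeneous Dirichlet or Neumann condition for each component. For smooth data compatible to all orders it has a unique smooth local solution, with the usual domain of dependence.

Extend the Einstein-frame data smoothly to fields $(g^\circ,\phi^\circ)$, and use Gaussian normal coordinates of $g^\circ$ near the brane. Put ${\cal C}^A=\tilde g^{BC}(\tilde\Gamma^A_{BC}-\Gamma^{\circ A}_{BC})$, and replace $\tilde R_{AB}$ in (\ref{bulk}) by $\tilde R_{AB}-\tilde\nabla_{(A}{\cal C}_{B)}$. On the brane impose $\tilde g_{\mu y}=0$, ${\cal C}^y=0$ and (\ref{junc}). For the components $\tilde g_{\mu\nu},\tilde g_{yy},\phi$ these conditions have the form $\partial_yu=B(z,u)$. The substitution $u\to u-yB$ makes them homogeneous and preserves the form of the system.

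Outside $\Sigma_\theta$ the extended fields have nonzero residuals. By Borel's lemma we may add forcing terms that have the same Taylor series as these residuals on the extended slice and vanish on a timelike cylinder over $\Sigma_\theta$. Then $(g^\circ,\phi^\circ)$ is a formal solution, so all compatibility conditions hold and the quoted result applies. The forcing does not enter the domain of dependence of $\Sigma_\theta$.

In that domain $\tilde\Box{\cal C}_A+\tilde R_A{}^B{\cal C}_B=0$, with zero initial data. On the brane ${\cal C}_{\tilde n}=0$. The Codazzi equation and (\ref{junc}) give $\tilde R_{\mu\tilde n}=3\partial_\mu\phi\,\tilde n(\phi)$, hence $\tilde\nabla_{\tilde n}{\cal C}_\mu=\tilde K_\mu{}^\nu{\cal C}_\nu$. These are homogeneous Dirichlet and Robin conditions, so ${\cal C}=0$.

Any other development can be put in this gauge by a wave map to $g^\circ$, with a Dirichlet condition for $y$ and Neumann conditions for the other coordinates. This proves uniqueness. \hfill$\Box$

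\medskip
For the global problem we use another gauge. On $\Sigma_1$ take a $g$-orthonormal frame $e_A$ with $e_4$ normal to the surfaces of constant $y$, and the other vectors obtained from $-\partial_\theta,\partial_i$ by Gram--Schmidt. Propagate it by
\begin{equation}\label{gauge}
\nabla_0e_0=\sigma e_4,\qquad\nabla_0e_4=\sigma e_0,\qquad\nabla_0e_i=0 ,
\end{equation}
and keep ${\bf x},y$ constant along $e_0$. By (\ref{E3}), an intrinsic geodesic of the brane with an intrinsically parallel frame and $e_4=n$ solves (\ref{gauge}). Hence the brane stays at $y=0$, with $e_4=n$.

Let $E$ be the matrix of coordinate components of the frame, and $E_*$ its value for (\ref{bg}). Put $\tau_A=e_A(T)$ and $\Gamma_{ABC}=g(\nabla_Ae_B,e_C)$. Our curvature convention is $[\nabla_A,\nabla_B]v_C=R_{ABCD}v^D$, $R_{AC}=R_{ABC}{}^B$. The structure equations and (\ref{E1}) give
\begin{equation}\label{transport}
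\begin{aligned}
e_0(\Gamma_{ABC})&=e_A(\Gamma_{0BC})-R_{0ABC}+\Gamma*\Gamma,\\
e_0(e_AX)&=(\Gamma_{0A}{}^B-\Gamma_{A0}{}^B)\,e_BX\qquad(X=x^i,y),\\
e_A(\tau_B)&=\Gamma_{AB}{}^C\tau_C-\frac TdR_{AB}-\frac{\chi}{d\,T}\eta_{AB},
\end{aligned}
\end{equation}
where $*$ denotes a product with constant coefficients. Here $e_0=\tau_0\partial_\theta$, and $e_A(\Gamma_{0BC})$ is $0$ or $\pm\sigma'\tau_A$. So, given the curvature, $E$ and $\Gamma$ obey ordinary differential equations in $\theta$.

The curl of (\ref{E1}) and the contracted Bianchi identity give
\begin{equation}\label{div}
T\nabla^DR_{ABCD}=dR_{ABCD}\tau^D+\tau_AR_{BC}-\tau_BR_{AC}+(\chi/T)'(\tau_A\eta_{BC}-\tau_B\eta_{AC}).
\end{equation}
On the brane the Codazzi equation reads $R_{\mu\nu\rho4}=\sigma'(\tau_\mu\eta_{\nu\rho}-\tau_\nu\eta_{\mu\rho})$. To remove its right side, put $S_{AB}=\sigma'(\tau_A\delta^4_B+\tau_B\delta^4_A)$ and
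\[
F_{ABCD}=R_{ABCD}-\eta_{BC}S_{AD}-\eta_{AD}S_{BC}+\eta_{AC}S_{BD}+\eta_{BD}S_{AC}.
\]
This tensor has the algebraic symmetries of the curvature. With $\bar\tau_A=(-1,0,0,0,c)$ and $F_{AC}=F_{ABC}{}^B$, its components satisfy
\begin{equation}\label{max}
\begin{aligned}
e_{[A}F_{BC]DE}&={\cal J}_{ABCDE},\\
e^DF_{ABCD}&=T^{-1}\big(dF_{ABCD}\bar\tau^D+\bar\tau_AF_{BC}-\bar\tau_BF_{AC}\big)+{\cal J}_{ABC},\\
F_{\mu\nu\rho4}&=0\quad\mbox{at }y=0 .
\end{aligned}
\end{equation}
The source ${\cal J}$ consists of terms $\Gamma*F$ and $T^{-1}(\tau-\bar\tau)*F$, and of terms with a factor $\sigma'$, $\sigma''$ or $(\chi/T)'$. By the last line of (\ref{transport}) it contains no derivatives of $E$, $\Gamma$ or $F$.

We call (\ref{max}) {\it frozen} when $e_A$ is replaced by $\partial_A=(-\partial_\theta,\partial_i,\partial_y)$. The next lemma is the source of all decay.

\begin{lemma}\label{two}
Let $s>1$ and $c>-1$. Let $G(\theta,y)$ have the symmetries of the curvature and solve the frozen system, without ${\bf x}$-derivatives, on $\theta_1\le\theta\le1$, $0\le y\le\xi\theta$. If $|G|\le M$ at $\theta=1$ and $|{\cal J}|\le M\theta^{-s-1}$, then $|G|\le CM\theta^{-s}$, with $C$ independent of $\theta_1$.
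\end{lemma}

\noindent{\it Proof.} Let $a,b\in\{0,4\}$, and let $\simeq$ denote equality up to $O(M\theta^{-s-1})$. Any quantity $z$ that is $O(M)$ initially and obeys $\partial_0z\simeq-\kappa z/T$ with $\kappa\ge0$ is $O(M\theta^{-s})$.

The first equation gives $\partial_0G_{ijDE}\simeq0$, which bounds all components containing a pair $ij$. The second, with $ABC=ai4$, then gives
\[
\partial_0G_{0i04}\simeq-(d-1)G_{0i04}/T,\qquad \partial_0G_{4i04}\simeq-(dG_{4i04}+cG_{0i04})/T ,
\]
which bounds these components. Once $G_{aibj}$ is bounded, the choice $ABC=044$ gives $\partial_0G_{0404}\simeq-(d-1)G_{0404}/T$.

Since $G_{aibj}-G_{ajbi}=G_{abij}$, it remains to bound the symmetric tensor $P_{ab}=G_{aibj}+G_{ajbi}$ for fixed $i,j$. It satisfies
\begin{equation}\label{P}
\partial_0P_{4b}\simeq\partial_4P_{0b},\qquad
\partial^bP_{ab}\simeq\big(dP_{ab}\bar\tau^b-\bar\tau_aP^b{}_b\big)/T,\qquad P_{04}|_{y=0}=0 .
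\end{equation}
Put $u=\theta+y$, $v=\theta-y$, $p=\frac{1+c}2$, $r=\frac{1-c}2$ and $h=\frac d2$, so that $T=pu+rv$. For $(P_1,P_2,P_3)=(P_{uu},P_{vv},-P_{uv})$, equations (\ref{P}) imply
\begin{equation}\label{coop}
\begin{aligned}
(-T\partial_v+hr)P_1-(h-1)pP_3&=O(M\theta^{-s}),\\
(-T\partial_u+hp)P_2-(h-1)rP_3&=O(M\theta^{-s}),\\
(-T\partial_u+(h-1)p)P_3-hrP_1&=O(M\theta^{-s}),
\end{aligned}
\end{equation}
with $P_1=P_2$ on the brane. The future null direction $-\partial_v$ leaves the brane, and $-\partial_u$ approaches it.

{\it Case $|c|<1$.} Now $p,r>0$, so the off-diagonal coefficients in (\ref{coop}) are negative. On $v>0$ consider
\[
Q=T^{d-s}(uv)^{-h}\Big(\frac vu,\ \frac uv,\ 1\Big).
\]
For $s=1$ this solves the homogeneous system. For general $s$ the left sides of (\ref{coop}) therefore take the values $(s-1)(rQ_1,pQ_2,pQ_3)$. Moreover $Q_1=Q_2$ on the brane, each $Q_l$ is at least a constant times $\theta^{-s}$, and each diverges as $v\to0$.

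We claim that $|P_l|<CMQ_l$ for large $C$. This holds at $\theta=1$. Otherwise take the largest $\theta$ at which some $CMQ_l\pm P_l$ vanishes. If this happens for $l=1$ on the brane, it also happens for $l=2$, and we take $l=2$. The characteristic of the $l$th equation then arrives from points where the inequality is strict, so the future derivative of $CMQ_l\pm P_l$ along it is at most zero. But (\ref{coop}) makes that derivative positive for large $C$. This proves the claim, and bounds $P$ on $v\ge u/2$.

On $v\le u/2$ repeat the argument with
\[
Q=T^{-s}\Big(p^2,\ r^2,\ \frac{hpr}{h-1}\Big),
\]
for which the left sides equal $s(rQ_1,pQ_2,pQ_3)$. The values on the line $v=u/2$ are already controlled.

{\it Case $c\ge1$.} Now $r\le0$ and $p>|r|$. Define $\psi_a$ by $\partial_0\psi_a=P_{0a}$, with $\psi_a=0$ at $\theta=1$. Integrating (\ref{P}) in $\theta$ and using $s>1$, we get
\[
\partial_a\psi_b=P_{ab}+O(M\theta^{-s}),\qquad P^b{}_b=d\,\bar\tau^b\psi_b/T+O(M\theta^{-s}).
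\]
Thus $U=T^{-h}\psi_u$ and $V=T^{-h}\psi_v$ agree on the brane and satisfy
\begin{equation}\label{UV}
\partial_vU=hpV/T+O(M\theta^{-s-h}),\qquad\partial_uV=hrU/T+O(M\theta^{-s-h}).
\end{equation}
The cross terms cancel in $\partial_v(|r|U^2)+\partial_u(pV^2)$. The brane removes energy because $p>|r|$, and so does the side $y=\xi\theta$. Hence
\[
\int(|r|U^2+pV^2)\,dy\le CM^2\theta^{3-2s-2h}.
\]
The same identity gives this bound for the fluxes $\int|r|U^2du$ and $\int pV^2dv$ along characteristic segments between $\theta$ and $2\theta$. Integrate the second equation of (\ref{UV}), and then the first, using Cauchy--Schwarz on such segments. This gives $|U|+|V|\le CM\theta^{1-s-h}$, which bounds $P_3=\frac14P^b{}_b$.

The second line of (\ref{coop}) now bounds $P_2$. The first line bounds $P_1$, because $\theta$ changes by a bounded factor along each line of constant $u$. \hfill$\Box$

\section{Cosmological evolution without symmetry}

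On the brane we use the observers orthogonal to the surfaces of constant $\R$. Let $3H$ be their expansion in the physical metric. Their deceleration parameter is $q=-1-\dot H/H^2$, where the dot refers to their proper time $t$.

\begin{theorem}
Assume $0<|\alpha|<2$ and (\ref{H2}). There are $N$, $\epsilon_0$ and $C$, depending only on $d,c,\xi,\delta$, with the following property. Suppose that (\ref{small}) holds with $\epsilon\le\epsilon_0$. Take any data on $\Sigma_1$ for which $g-\eta$ and its derivatives up to order $N+3$ are bounded by $\epsilon$ on $\Sigma_1$.

Then the solution exists and is smooth on all of ${\cal D}$. In the gauge (\ref{gauge}),
\begin{equation}\label{res}
|g-\eta|\le C\epsilon,\qquad \theta^2|R_{ABCD}|+\theta|\nabla_A\nabla_BT|\le C\epsilon\theta^\delta .
\end{equation}
On the brane, uniformly in ${\bf x}$,
\begin{equation}\label{q}
q=-\frac{(2m+1)(2m-3)}{2(m-1)(2m-1)}+O(\epsilon\theta^\delta).
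\end{equation}
The shear divided by $H$ and the spatial curvature divided by $H^2$ are also $O(\epsilon\theta^\delta)$.
\end{theorem}

\noindent{\it Proof.} Suppose that the solution exists for $\theta_1\le\theta\le1$. We measure fields on the horizon scale by
\[
\|z\|_{n,\theta}^2=\sup_{|{\bf x}_0|\le L+\xi\theta}\ \theta^{-4}\!\!\int_{\Sigma_\theta\cap\{|{\bf x}-{\bf x}_0|\le\xi\theta\}}\ \sum_{|I|\le n}\big|\theta^{|I|}\partial^Iz\big|^2,
\qquad [z]_n=\sup_{\theta_1\le\theta\le1}\theta^{-\delta}\|z\|_{n,\theta}.
\]
Here $\partial^I$ includes derivatives in $\theta$. After rescaling by $\theta$, the domains of integration are convex and of uniformly bounded shape. Sobolev and interpolation inequalities therefore hold uniformly. In particular $\sup|z|\le C\|z\|_{3,\theta}$, and the norms with $n\ge6$ are submultiplicative up to a constant. For $N\ge7$ put
\[
Z=\sup_\theta\|E-E_*\|_{N,\theta}+[\theta\Gamma]_N+[\theta^2F]_N,\qquad\Delta=\epsilon+Z^2 .
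\]
For $\theta_1=1$ we have $Z\le C\epsilon$. We shall show that $Z\le C\Delta$ whenever $Z$ is small.

The form of the source in (\ref{max}) gives $[\theta^3{\cal J}]_N\le C\Delta$. Moving $(E-E_*)\partial F$ to the right side, we see that $F$ also solves the frozen system, with a source satisfying
\begin{equation}\label{fs}
[\theta^3{\cal J}]_{N-1}\le C\Delta .
\end{equation}

{\it Step 1: frame and connection.} Equations (\ref{transport}) have the form $\theta\partial_\theta z=\kappa z+Y$, with $\kappa=1$ for $z=\theta\Gamma$ and $\kappa=0$ for $z=E-E_*$. For a spatial derivative of order $n$,
\[
\theta^n\partial^Iz=\theta^{n+\kappa}\partial^Iz\big|_{\theta=1}-\int_\theta^1\Big(\frac{\theta}{\theta'}\Big)^{n+\kappa}\theta'^{\,n}\partial^IY\,\frac{d\theta'}{\theta'} .
\]
For $n\le2$ estimate this pointwise. For $n\ge3$ estimate it in the averaged $L^2$ norm, which costs a factor $(\theta'/\theta)^2$. The remaining exponent is at least $1>\delta$, except for $n=\kappa=0$, where the integral is simply bounded. Derivatives in $\theta$ follow from the equation. Treating $\Gamma$ first and then $E$, we obtain
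\begin{equation}\label{s1}
Z\le C\big(\Delta+[\theta^2F]_N\big).
\end{equation}

{\it Step 2: energy.} Let $G$ solve (\ref{max}), or its frozen version, with any source. For fixed last indices, $G_{AB}=G_{ABDE}$ is a two-form whose curl and divergence are bounded by $C(|G|/\theta+|{\cal J}|)$. Its Maxwell current is
\[
\Big(\tfrac12\sum_lG_{0l}^2+\tfrac14\sum_{l,l'}G_{ll'}^2\Big)e_0-\sum_{l,l'}G_{ll'}G_{0l'}\,e_l\qquad(l,l'=1,\dots,4).
\]
This vector is future causal. Since $\theta|\partial E|\le1$ for small $Z$, its coordinate divergence is bounded by $C(|G|^2/\theta+|G||{\cal J}|)$.

The flux through the brane is proportional to $\sum_iG_{4i}G_{0i}$. The boundary condition makes the first factor vanish when $D,E\neq4$, and the second factor otherwise. The flux through the spacelike sides has the favourable sign. Gronwall's inequality on ${\cal D}\cap\{|{\bf x}-{\bf x}_0|\le\xi\theta\}$ gives
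\[
\|G\|_{0,\theta}\le C\theta^{1-n_0}\|G\|_{0,1}+C\int_\theta^1(\theta'/\theta)^{n_0-1}\|{\cal J}\|_{0,\theta'}\,d\theta',
\]
with an integer $n_0\ge3$ that depends only on $d,c,\xi$. Consequently
\begin{equation}\label{en}
[\theta^nG]_0\le C\big(\|G\|_{0,1}+[\theta^{n+1}{\cal J}]_0\big)\qquad(n\ge n_0).
\end{equation}
We now fix $N=n_0+4$.

{\it Step 3: the curvature.} The frozen system commutes with $\partial_{\bf x}$. Apply (\ref{en}) to $\partial_{\bf x}^{n_0}F$ and, successively, to its derivatives of order at most three in $(\theta,{\bf x})$. These preserve the boundary condition. The commutators with $1/T$ contain only terms already estimated, and the sources are controlled by (\ref{fs}).

The curl and divergence of a two-form determine its $y$-derivative in terms of its other derivatives, because $dy$ is not null. The $y$-derivatives are therefore controlled too, and $[\theta^{2+n_0}\partial_{\bf x}^{n_0}F]_3\le C\Delta$. This proves the case $n=n_0$ of
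\begin{equation}\label{ind}
|\partial_{\bf x}^nF|\le C\Delta\,\theta^{\delta-2-n}.
\end{equation}
Suppose that (\ref{ind}) holds for $n+1$. Fix ${\bf x}$, and count the ${\bf x}$-derivatives of $G=\partial_{\bf x}^nF$ as part of the source. Lemma \ref{two} with $s=2+n-\delta>1$ then gives (\ref{ind}) for $n$. Descending to $n=0$, we find $[\theta^2F]_0\le C\Delta$.

{\it Step 4: the highest derivatives.} Differentiate the unfrozen system $N$ times in $(\theta,{\bf x})$. The commutator with $e_A$ consists of products $\partial^IE\,\partial^{I'}F$ with $|I|+|I'|=N+1$ and $1\le|I|,|I'|\le N$. One factor has order at most $N-3$ and is bounded pointwise, so these terms contribute $CZ^2$. The commutator with $1/T$ involves at most $N-1$ derivatives of $F$. Using (\ref{en}), and recovering $y$-derivatives as before, we get
\[
[\theta^2F]_N\le C\big(\Delta+[\theta^2F]_{N-1}\big).
\]
The frozen equations also express $\theta$-derivatives through spatial ones. Interpolation on the slices thus gives, for every $\epsilon'>0$,
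\[
[\theta^2F]_{N-1}\le\epsilon'[\theta^2F]_N+C_{\epsilon'}\big([\theta^2F]_0+\Delta\big).
\]
With Step 3 this yields $[\theta^2F]_N\le C\Delta$, and (\ref{s1}) gives $Z\le C(\epsilon+Z^2)$. Since $Z$ is continuous in $\theta_1$, we conclude that $Z\le C\epsilon$ for as long as the solution exists.

{\it Step 5: continuation.} Lemma \ref{local} and (\ref{gauge}) give a solution near $\theta=1$. Suppose that it exists only for $\theta>\theta_*>0$. For $n>N$, differentiate (\ref{transport}) and (\ref{max}) $n$ times, recovering $y$-derivatives of $F$ from the unfrozen system. In each product at most one factor has more than $n-4$ derivatives. By induction on $n$, the $L^2$ norms of order $n$ obey a linear Gronwall inequality and stay bounded.

The fields therefore extend smoothly to $\Sigma_{\theta_*}$. This slice is spacelike and $E$ is invertible there, since $E$ is close to $E_*$. Lemma \ref{local} and (\ref{gauge}) continue the solution smoothly beyond it, a contradiction. So the solution exists on ${\cal D}$, and (\ref{res}) follows from $Z\le C\epsilon$ and (\ref{E1}).

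{\it Step 6: the brane.} On the brane $T=\theta$. By (\ref{E2}), (\ref{E3}) and (\ref{res}), the intrinsic gradient of $T$ has squared norm
\[
(\nabla T)^2-n(T)^2=-(1-c^2)-c^2+O(\epsilon\theta^\delta)=-1+O(\epsilon\theta^\delta).
\]
Its intrinsic Hessian is $O(\epsilon\theta^{\delta-1})$. In the metric $g$, the level surfaces of $T$ in the brane thus have extrinsic curvature $O(\epsilon\theta^{\delta-1})$. By the Gauss equation their intrinsic curvature is $O(\epsilon\theta^{\delta-2})$. In the physical metric $\theta^{-2\zeta}g$ their expansion tensor is
\[
\zeta\theta^{\zeta-1}\big(\delta^i_j+O(\epsilon\theta^\delta)\big),\qquad\mbox{and}\qquad\dot\theta=-\theta^\zeta\big(1+O(\epsilon\theta^\delta)\big).
\]
The errors keep their size under $\theta\partial$, because $Z\le C\epsilon$. Hence $\dot H/H^2=-(\zeta-1)/\zeta+O(\epsilon\theta^\delta)$, and $q=-1/\zeta+O(\epsilon\theta^\delta)$. This is (\ref{q}), and the bounds on shear and curvature follow as well. \hfill$\Box$

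\medskip
The constants do not depend on $L$. By uniqueness, the theorem also holds for an infinite brane with uniformly small data, and for a toroidal brane.

Data without symmetry are plentiful. Start from plane-symmetric data. For exact exponentials take (\ref{bg}) itself. In general, solve the two-dimensional equations off a nearby Friedmann brane, and continue in $y$ using the constraints. These are ordinary differential equations in which the trace-free extrinsic curvature is free. We may thus assume that, for $y>1/2$, the Einstein-frame extrinsic curvature of $\Sigma_1$ is a multiple ${\sf H}$ of its metric. Now deform that metric in an arbitrary small way in $y>1/2$.

If $c=0$, then $\phi$ and ${\sf H}$ are constant there and the momentum constraint persists. The Hamiltonian constraint fixes the nonzero velocity of $\phi$ algebraically. If $c\ne0$, keep ${\sf H}$ and this velocity as the same functions of $\phi$, which again preserves the momentum constraint. The Hamiltonian constraint is then a Hamilton--Jacobi equation for $\phi$. We solve it along characteristics running away from the brane, and relabel $y$ so that $T=1+cy$. In both cases the corner is untouched.

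Let us now apply the theorem. For $m<-1/2$ or $3/2<m<5/2$ we have $\zeta>1$. The observers live for infinite proper time, $\R\to0$, and Step 6 shows that their local scale factor is asymptotically
\begin{equation}\label{law}
a\propto t^{\,2(m-1)(2m-1)/(5-2m)} .
\end{equation}
For $m>5/2$ we have $\zeta<1$ and the limit of $q$ is below $-1$. Then $|\R|\to\infty$, and (\ref{law}) holds with $t$ replaced by the time remaining to a big rip. For $-1/2\le m<0$ and $1<m\le3/2$ the exponent in (\ref{law}) lies in $(0,1]$. The endpoints $-1/2$ and $3/2$ are thus exactly where the scaling law ceases to accelerate.

In the model of \cite{AFS}, $w$ is a positive constant and $\ell=\lambda_c/6$. The theorem applies for every real $\lambda_c$, and the limit of $q$ does not depend on it. For example, $m=2$ gives $a\propto t^6$. Constant $w<0$ with supercritical tension is the model of \cite{KT}.

Assumption (\ref{H1}) also allows corrections to $f_0|\R|^m$ that are suppressed by a power of $\R$ in the relevant limit, together with their logarithmic derivatives. A constant physical tension gives $\ell=\frac16\kappa_5^2\lambda T^{-\alpha\zeta}$. This satisfies (\ref{H1}) with $\ell_0=0$ whenever $\alpha<0$, that is, for $m<-1/2$ or $m>5/2$. In particular
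\[
f(\R)=\R-f_1\R^{-n},\qquad f_1>0,\quad n>\tfrac12,\quad\R>0,
\]
has a nonlinearly stable accelerating regime for every constant tension. For $n=1$ the brane approaches $a\propto t^{12/7}$ and $q=-5/12$, whatever its vacuum energy.

\section{Conclusions}

We have shown that curvature-driven acceleration of a brane persists under the full 5-dimensional dynamics. Small inhomogeneities and bulk waves produce no singularity visible from the brane, and they decay relative to the expansion rate. The final deceleration parameter depends only on the asymptotic exponent $m$ of the Lagrangian. The range $m\le-2.42$ reported in \cite{AFS} is replaced by $m<-1/2$ or $m>3/2$.

The theorem concerns small perturbations of a brane without ordinary matter. It leaves out $m=5/2$, where the scalar cannot serve as a clock, and a nonzero constant physical tension for $3/2<m<5/2$, where $\ell$ is unbounded.

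\begin{thebibliography}{99}
\bibitem{RS} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83} (1999) 4690.
\bibitem{AFS} K. Atazadeh, M. Farhoudi and H. R. Sepangi, {\it Accelerating universe in $f(\R)$ brane gravity}, arXiv:0801.1398.
\bibitem{fR} N. Deruelle, M. Sasaki and Y. Sendouda, Prog. Theor. Phys. {\bf 119} (2008) 237; A. Borzou, H. R. Sepangi, S. Shahidi and R. Yousefi, arXiv:0910.1933; A. Balcerzak and M. P. Dabrowski, arXiv:1004.0150; Z. Haghani, H. R. Sepangi and S. Shahidi, arXiv:1201.6448.
\bibitem{CR} H. A. Chamblin and H. S. Reall, Nucl. Phys. B {\bf 562} (1999) 133.
\bibitem{KT} K. Koyama and K. Takahashi, hep-th/0301165 and hep-th/0307073.
\bibitem{KoT} T. Kobayashi and T. Tanaka, {\it Bulk inflaton shadows of vacuum gravity}, hep-th/0311197.
\bibitem{MC} S. Mukohyama and A. Coley, Phys. Rev. D {\bf 69} (2004) 064029.
\bibitem{LS} J. E. Lidsey and D. Seery, {\it Cosmic no hair for braneworlds with a bulk dilaton field}, hep-th/0509176.
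\bibitem{Ring} J. M. Heinzle and A. D. Rendall, gr-qc/0506134; H. Ringstr\"om, Commun. Math. Phys. {\bf 290} (2009) 155.
\bibitem{FS} G. Fournodavlos and J. Smulevici, {\it The initial boundary value problem in General Relativity: the umbilic case}, arXiv:2104.08851. For a parallel frame along a totally geodesic boundary see their arXiv:2006.01498.
\bibitem{Su} Y. L. Su, {\it Global existence of an initial boundary value problem for the Einstein equation via a Hamiltonian approach}, arXiv:2611.20532.
\bibitem{Fr} H. Friedrich, Commun. Math. Phys. {\bf 107} (1986) 587; H. Friedrich and G. Nagy, Commun. Math. Phys. {\bf 201} (1999) 619.
\bibitem{BO} F. Beyer and T. A. Oliynyk, {\it Localized big bang stability for the Einstein-scalar field equations}, arXiv:2112.07730.
\bibitem{War} M. Dafermos and I. Rodnianski, arXiv:0811.0354; C. M. Warnick, Commun. Math. Phys. {\bf 333} (2015) 959.
\bibitem{SW} P. Secchi, Arch. Rational Mech. Anal. {\bf 134} (1996) 155, applied to wave systems of this form in B. Szil\'agyi and J. Winicour, gr-qc/0205044.
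\end{thebibliography}
\end{document}
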